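\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ejem}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\N}{\mathfrak N}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title[Audible Stiefel--Whitney numbers]{The only audible Stiefel--Whitney number is the top one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the spectra of natural operators say about the unoriented cobordism class of a closed manifold: they give the parity of the Euler characteristic and nothing else. For each dimension and each parity occurring in it, we construct one family of connected, mutually strongly isospectral manifolds that meets every cobordism class of that parity. In particular, in every dimension $n\ge 4$ there is a boundary that is isospectral on $p$-forms, for all $p$, to a manifold that does not bound.
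\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MPR}, Miatello, Podest\'a and Rossetti proved that flat manifolds with holonomy group $\Z_2^k$ and a common lattice are \emph{isospectral on forms}, meaning for the Hodge Laplacian $\Delta_f$ of the full exterior bundle. They obtained large families of nonhomeomorphic manifolds in this way. One would like to know which topological invariants must agree within an isospectral family. Even isospectrality in each degree separately does not determine the cohomology with $\Z_2$ coefficients \cite{CMR} or the cohomology ring \cite{LMR} of a flat manifold, nor the torsion homology of a $3$-manifold \cite{BP}.

These examples say nothing about characteristic numbers, since all flat manifolds bound \cite{HR}, as do all $3$-manifolds. The closest earlier result we know of is due to Gilkey \cite{Gi}. He found isospectral spherical space forms that are not equivariantly cobordant, so that the cobordism is required to carry the covering. The real Pontryagin numbers of an oriented manifold are combinations of indices of twisted signature operators, and the top Stiefel--Whitney number $w_n$ is the parity of $\dim\ker\Delta_f$. It is natural to ask which other Stiefel--Whitney numbers can be read from a spectrum.

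We shall prove that there are none, even if the spectra of \emph{all} natural operators are given. By Theorem \ref{main}, the cobordism classes of dimension $n$ with a given value of $w_n$ can all be represented in a single family of connected, strongly isospectral manifolds. Consequently, two classes have strongly isospectral representatives if and only if their Euler characteristics have the same parity. We also give locally symmetric pairs that are not cobordant, in the least possible dimension $4$ and, among orientable manifolds, in dimension $10$ (Example \ref{bolza}).

The proof uses Sunada's method \cite{Su}. We first show that the classes of even Euler characteristic are spanned by one flat bundle over $T^2$ together with flat bundles over $\RP^3$. This step is close to the work of Conner--Floyd \cite{CF2} and Stong \cite{St} on fibering cobordism classes, and the use of $\RP^2$-bundles as generators goes back to \cite{St}. We then show that adding any of these bundles is inaudible. For $T^2$ the reason is that the spectra of a surface twisted by real line bundles do not determine the cup product of their classes. For $\RP^3$ we use the classical pair of subgroups of index $7$ in $\mathrm{GL}_3(\Z_2)$ (see \cite{Pe}), twisted by sign characters. Since $7$ is odd, all these modifications can be made independently.

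\section{Preliminaries}

Manifolds are smooth and closed, and need not be connected. Homology and cohomology have coefficients in $\Z_2$. An action of a finite group is \emph{generically free} if the points with trivial stabilizer are dense.

Two Riemannian $n$-manifolds are \emph{strongly isospectral} if every natural self-adjoint elliptic differential operator, on a bundle associated to the orthonormal frame bundle, has the same spectrum on both. They are then isospectral on $p$-forms for all $p$. Two subgroups of a finite group $G$ are \emph{almost conjugate} if there is a bijection between them that preserves $G$-conjugacy classes. Equivalently, their coset spaces have the same permutation character.

Sunada's theorem \cite{Su} states that if $G$ acts isometrically on $X$, and $H,H'$ are almost conjugate and act freely, then $X/H$ and $X/H'$ are isospectral. As is well known, they are even strongly isospectral. Indeed, any eigenspace $E$ of a natural operator on $X$ is a $G$-module, so $\dim E^H=\dim E^{H'}$.

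Let $\N_*$ be the unoriented cobordism ring, and let $s_n[M]$ be the Stiefel--Whitney number of $M^n$ given by the $n$-th power sum. We need three standard facts.

\begin{itemize}
\item[(C1)] (Thom \cite{Th}.) The class $[M]\in\N_n$ is determined by the Stiefel--Whitney numbers of $M$, and $w_n[M]\equiv\chi(M) \bmod 2$. In particular, a $d$-sheeted cover of $M$ has class $d[M]$.
\item[(C2)] (Thom \cite{Th}.) $\N_*$ is a polynomial algebra over $\Z_2$ with one generator $x_i$ for each $i\ge2$ not of the form $2^r-1$. Any $i$-manifold with $s_i\neq0$ may be taken to represent $x_i$.
\item[(C3)] (Conner--Floyd \cite[\S17]{CF}.) Let a principal $\Z_2^r$-bundle over $B$ be given by $\alpha=(\alpha_1,\dots,\alpha_r)$, $\alpha_i\in H^1(B)$. The bordism class $[B;\alpha]$ of this bundle is determined by the values on $[B]$ of the monomials in the $\alpha_i$ and the $w_j(B)$.
\end{itemize}

We write $\N_n^0$ for the subspace of classes with even Euler characteristic. If $\Z_2^r$ acts on $F$, then $B\times_\alpha F$ denotes the bundle over $B$ with fibre $F$ associated to $\alpha$. Its cobordism class depends only on $[B;\alpha]$ and on the action on $F$, and it is additive in $[B;\alpha]$. We put
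\[
T^r[F]=T^r\times_{(a_1,\dots,a_r)}F,\qquad \RP^3[F,z]=\RP^3\times_xF,
\]
where $a_1,\dots,a_r$ is the standard basis of $H^1(T^r)$, $x$ generates $H^1(\RP^3)$, and $\Z_2$ acts on $F$ by the involution $z$. These manifolds have $\chi=0$.

Connected manifolds will be obtained by the usual attachment of handles along free orbits.

\begin{lema}\label{connect}
Let a finite group $G$ act generically freely on a manifold $X$ of dimension $n\ge2$. There is a connected $G$-manifold $X'$ such that every subgroup $H$ acting freely on $X$ acts freely on $X'$, with $[X'/H]=[X/H]$.
\end{lema}

\begin{proof}
If $X$ is not connected, choose points $p,q$ with trivial stabilizers, in different components and in different orbits. Remove small balls about the points of both orbits, equivariantly, and for each $g\in G$ join the spheres about $gp$ and $gq$ by a tube $S^{n-1}\times[0,1]$. The group $G$ permutes the tubes freely. Hence $H$ still acts freely, and $X/H$ is changed by $0$-surgeries, which preserve its cobordism class. The number of components has decreased, and we repeat.
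\end{proof}

\section{The cobordism classes of manifolds of diagonal type}

Let $S=S^{r_1}\times\dots\times S^{r_k}$, $r_i\ge0$, be a product of unit spheres, and let $D$ be the group of all sign changes of the coordinates. We say that $F=S/D_0$ is of \emph{diagonal type} if $D_0\subset D$ acts freely on $S$. When all $r_i=1$, these are flat manifolds of diagonal type as in \cite{MPR}. Products of manifolds of diagonal type are of diagonal type.

The group $D(F)=D/D_0$ acts on $F$. The action is generically free, as one sees from the points with all coordinates nonzero. A \emph{diagonal action} of $\Z_2^r$ on $F$ is a homomorphism $\Z_2^r\to D(F)$. For diagonal actions, $T^r[F]$ and $\RP^3[F,z]$ are again of diagonal type.

We let $\Z_2^2$ act on $\RP^2$ by $u=\diag(-1,1,1)$ and $v=\diag(1,-1,1)$.

\begin{lema}\label{sn}
If $\dim B=n-2$ and $\alpha,\beta\in H^1(B)$, then $s_n[B\times_{(\alpha,\beta)}\RP^2]$ is the value on $[B]$ of the polynomial
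\[
f_n(\alpha,\beta)=\frac{\alpha^{n+1}+\beta^{n+1}+(\alpha+\beta)^{n+1}}{\alpha\beta(\alpha+\beta)}.
\]
\end{lema}

\begin{proof}
The total space is the projective bundle of $E=L_\alpha\oplus L_\beta\oplus\R$, where $L_\alpha$ is the line bundle with class $\alpha$. Let $c$ be the tautological class, so that $c(c+\alpha)(c+\beta)=0$. The tangent bundle is stably $TB\oplus(L_c\otimes E)$. Since $\dim B<n$, its $n$-th power sum is
\[
h(c)=c^n+(c+\alpha)^n+(c+\beta)^n.
\]
Integration over the fibre takes $h$ to the coefficient of $c^2$ in its remainder modulo $c(c+\alpha)(c+\beta)$. Treat $\alpha,\beta$ as indeterminates and put $\gamma=\alpha+\beta$. By Lagrange interpolation, this coefficient is
\[
\frac{\alpha^n+\beta^n}{\alpha\beta}+\frac{\alpha^n+\gamma^n}{\alpha\gamma}+\frac{\beta^n+\gamma^n}{\beta\gamma}=f_n(\alpha,\beta).\qedhere
\]
\end{proof}

\begin{lema}\label{three}
{\rm(i)} If $\Z_2^3$ acts on $F$, then $[T^3[F]]=\sum_{z\in\Z_2^3}[\RP^3[F,z]]$.

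{\rm(ii)} If $B=\RP^2\times\RP^1$, then $\sum_{\psi\in H^1(B)}[B;\psi]=[\RP^3;x]$.
\end{lema}

\begin{proof}
(i) It suffices to show that $[T^3;a_1,a_2,a_3]=\sum_z[\RP^3;z_1x,z_2x,z_3x]$. Both $T^3$ and $\RP^3$ are parallelizable, so by (C3) only the cubic monomials in the three classes have to be compared. On either side, such a monomial has value $1$ exactly when it involves all three classes.

(ii) A number that involves $\psi$ to the power $0$, $1$ or $2$ is a constant or additive function of $\psi\in H^1(B)\simeq\Z_2^2$. Its sum over $\psi$ is therefore zero, and it also vanishes on $\RP^3$. Let $a,b$ be the generators coming from the two factors of $B$. Then $\sum_\psi\psi^3=a^2b+ab^2=a^2b\ne0$, and also $x^3\neq0$.
\end{proof}

\begin{prop}\label{span}
Let $n\ge4$. The space $\N_n^0$ is spanned by classes
\[
\delta_0=[T^2[E_0]],\qquad \delta_j=[\RP^3[E_j,z_j]]\quad(1\le j\le m),
\]
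where $m\ge0$, all $E_j$ are of diagonal type, $\Z_2^2$ acts on $E_0$ by an injective homomorphism to $D(E_0)$, and $1\neq z_j\in D(E_j)$.
\end{prop}

\begin{proof}
We first choose generators of $\N_*$ of diagonal type. Let $x_2=[\RP^2]$. We have
\[
f_4=\alpha^2+\alpha\beta+\beta^2,\qquad f_5=\alpha^2\beta+\alpha\beta^2,\qquad f_6=\alpha^4+\alpha^2\beta^2+\beta^4.
\]
Since $f_4(a_1,a_2)=a_1a_2\neq0$, we may take $x_4=[T^2[F_4]]$ with $F_4=\RP^2$.

Let $F_5=(S^1\times\RP^2)/\langle(-1,u)\rangle$, with $\Z_2^2$ acting by $(\diag(-1,1),1)$ and $(1,v)$. Then $T^2[F_5]=B\times_{(c,a_2)}\RP^2$, where $B$ is the projective bundle of $L_{a_1}\oplus\R$ over $T^2$ and $c$ is its tautological class. Since $c^2=a_1c$, we get $f_5(c,a_2)=a_1a_2c\ne0$. So we may take $x_5=[T^2[F_5]]$. For $i=4,5$ the map $\Z_2^2\to D(F_i)$ is injective.

Now let $i\ge6$, with $i+1$ not a power of $2$. Then $f_i$ is a nonzero symmetric form of degree $i-2$. It contains a monomial $\alpha^p\beta^q$ with $p\ge3$, by symmetry if $i\geq7$ and by inspection if $i=6$. Put
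\[
F_i=(S^{p-3}\times S^q\times\RP^2)/\langle(-1,1,u),(1,-1,v)\rangle,
\]
and let $z$ change the sign of the first coordinate of $S^{p-3}$. Then
\[
\RP^3[F_i,z]=(B\times\RP^q)\times_{(c,b)}\RP^2.
\]
Here $B$ is the $p$-dimensional projective bundle of $L_x\oplus\R^{p-3}$ over $\RP^3$, and $c$, $b$ are the tautological classes of $B$ and $\RP^q$. The relation $c^{p-3}(c+x)=0$ gives $c^p=x^3c^{p-3}\neq0$. Hence $f_i(c,b)=c^pb^q\ne0$, and we may take $x_i=[\RP^3[F_i,z]]$.

All the generators except $x_2$ have $\chi=0$. So the monomials of degree $n$ that are not powers of $x_2$ form a basis of $\N_n^0$. Exactly one of them has the form $x_ix_2^k$ with $i\in\{4,5\}$. We take it as $\delta_0$, with $E_0=F_i\times(\RP^2)^k$.

Every other monomial in this basis is divisible by some $x_i$ with $i\ge6$, or by a product $x_ix_j$ with $i,j\in\{4,5\}$. In the first case it has the form $[\RP^3[E,z]]$, the remaining factors being included in the fibre. In the second case it has the form $[T^4[F]]$ for a diagonal action. If $e_4$ is the last generator of $\Z_2^4$, then $T^4[F]=T^3[F']$ with $F'=(S^1\times F)/\langle(-1,e_4)\rangle$. By Lemma \ref{three}(i), the monomial is then a sum of classes $[\RP^3[F',z]]$. Finally, the terms in which $z$ acts trivially can be dropped, because $\RP^3$ bounds.
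\end{proof}

\section{Isospectral bundles over surfaces}

The idea behind the treatment of $\delta_0$ is best seen in an example.

\begin{ejem}\label{bolza}
Let $Y$ be the Bolza surface, the double cover of the sphere branched over the vertices $\pm e_1,\pm e_2,\pm e_3$ of the octahedron, with its hyperbolic metric. As for any hyperelliptic surface, $H^1(Y)$ is the group of even sets of branch points modulo complementation, and the cup product is the parity of the intersection. The rotations of the octahedron lift to isometries of $Y$, and they are transitive on the twelve edges. Consider the classes
\[
\begin{array}{lll}
\lambda=\{e_1,e_2\}, & \mu=\{-e_2,e_3\}, & \lambda+\mu=\{-e_1,-e_3\},\\
\lambda'=\{e_1,e_2\}, & \mu'=\{e_2,e_3\}, & \lambda'+\mu'=\{e_1,e_3\}.
\end{array}
\]
All six are edges, but $\lambda\mu=0$ and $\lambda'\mu'\ne0$.

Let $\Z_2^2$ act isometrically on $F$, and give $M=Y\times_{(\lambda,\mu)}F$ and $M'=Y\times_{(\lambda',\mu')}F$ their local product metrics. The sections of a natural bundle over $M$ split into four summands, one for each character $\psi$ of $\Z_2^2$. The summand of $\psi$ consists of the sections over $Y\times F$, twisted by the flat line bundle $L_{\psi(\lambda,\mu)}$, that transform by $\psi$ under the action on $F$. For each $\psi$, some isometry of $Y$ takes $\psi(\lambda,\mu)$ to $\psi(\lambda',\mu')$. It identifies the corresponding summands for $M$ and $M'$ and commutes with all natural operators. Thus $M$ and $M'$ are strongly isospectral. On the other hand, (C3) gives
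\[
[M]=0,\qquad [M']=[T^2[F]].
\]

(i) Take $F=\RP^2$. Then $M$ and $M'$ are connected quotients of $H^2\times S^2$. The first bounds, while $[M']=x_4\ne0$.

(ii) Take $F=\CP^2\times\CP^2$, with complex conjugation on each factor. Then $M$ and $M'$ are connected, orientable, locally symmetric $10$-manifolds. The first bounds. The second is cobordant to the square of $S^1\times_{\Z_2}\CP^2$, which is Dold's generator of $\N_5$ \cite{Do}, so it does not bound.
\end{ejem}

We will have to combine such a pair with other manifolds, in every dimension $n\geq 4$. For this we need a surface on which a smaller group has the same effect.

\begin{lema}\label{surface}
There is a connected surface $Y$ with $\chi(Y)=-4$, a generically free action on $Y$ of $A=\langle g_1,g_2\rangle\simeq\Z_2^2$ in which $g_1$ has a fixed point, and classes $\lambda,\mu\in H^1(Y)$ such that
\begin{gather}
g_1^*\lambda+g_2^*\mu=\lambda+\mu,\label{sum}\\
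[Y;\lambda,\mu]+[Y;g_1^*\lambda,g_2^*\mu]=[T^2;a_1,a_2].\label{diff}
\end{gather}
\end{lema}

\begin{proof}
On $\R^2/\Z^2$ let $g_1(x,y)=(y,x)$ and $g_2(x,y)=(x+\frac12,y+\frac12)$. Remove the open discs of radius $\frac1{100}$ about the four points of the orbit of $p=(\frac18,\frac38)$. Identify each boundary point $q$ with $g_2q$, using radial collars to define the smooth structure. The result is a connected $A$-surface $Y$ with $\chi(Y)=-4$, and $g_1$ fixes the diagonal.

Let $d_s$ be the closed curve $y-x=s$. Choose $s$ slightly larger than $\frac14$, so that $d_s$ is tangent to the discs about $p$ and $g_2p$, at points $q$ and $g_2q$. Let $\ell_1$ be the curve $y=0$. Let $\ell_2$ be an arc of $d_s$ from $q$ to $g_2q$; it is a closed curve in $Y$, and $\ell_2+g_2\ell_2=d_s$.

The triangle $0\le x\le y\le1$ and the strip $0\le y-x\le s$ both contain the discs about $p$ and $g_2p$, and both miss the other two discs. The boundaries of the first two discs are identified in $Y$, so they cancel modulo $2$. The triangle therefore gives a homology in $Y$ from $\ell_1+g_1\ell_1$ to $d_0$, and the strip gives one from $d_s$ to $d_0$. Thus in $H_1(Y)$,
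\[
g_1\ell_1=\ell_1+d_0,\qquad g_2\ell_2=\ell_2+d_0.
\]
Moreover $d_0\cdot\ell_1=1$ and $d_0\cdot\ell_2=d_0\cdot d_0=0$, so $g_1\ell_1\cdot g_2\ell_2=\ell_1\cdot\ell_2+1$.

Let $\lambda,\mu$ be Poincar\'e dual to $\ell_1,\ell_2$. Then \eqref{sum} holds. The product of the two classes has value $1$ on both sides of \eqref{diff}. Every other number in (C3) involves at most one of the two classes. Such a number agrees on the two terms on the left, because $g_1$ and $g_2$ are diffeomorphisms, and it vanishes on the right.
\end{proof}

\begin{prop}\label{torus}
There is a group $G_0$ of order $128$ with almost conjugate subgroups $H_0,H_1$ and a subgroup $K\simeq\Z_2^4$ such that:

{\rm(i)} $K$ acts simply transitively on $G_0/H_0$ and on $G_0/H_1$, and contains a central involution $z$ of $G_0$.

{\rm(ii)} For each generically free action of $\Z_2^2$ on a manifold $F$, there is a generically free $G_0$-manifold $Z$ of dimension $\dim F+2$ on which $H_0$ and $H_1$ act freely, with $\chi(Z/H_i)$ even and
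\[
[Z/H_0]+[Z/H_1]=[T^2[F]].
\]
\end{prop}

\begin{proof}
Let $Y,A,\lambda,\mu$ be as in Lemma \ref{surface}. Let $R$ be the space of functions $A\to\Z_2$, on which $A$ acts by translation, and define
\[
\partial:R^2\to R,\qquad\partial(f_1,f_2)=(1+g_1)f_1+(1+g_2)f_2.
\]
The image of $\partial$ is the augmentation ideal, which consists of the functions with sum zero. Hence $W=\ker\partial$ has dimension $5$. Put $G_0=W\rtimes A$ and
\begin{align*}
H_0&=\{(f_1,f_2)\in W:f_1(1)=f_2(1)=0\},\\
H_1&=\{(f_1,f_2)\in W:f_1(g_1)=f_2(g_2)=0\}.
\end{align*}
The pairs of constant functions form a central subgroup $K_0\simeq\Z_2^2$ of $G_0$, and $W=H_i\oplus K_0$. So (i) holds with $K=K_0\times A$ and any nontrivial $z\in K_0$.

The permutation character of $G_0/H_i$ is induced from the sum of the four characters of $W$ that are trivial on $H_i$. Written additively, the nontrivial ones are
\[
f_1(1),\ f_2(1),\ f_1(1)+f_2(1)\quad\text{and}\quad f_1(g_1),\ f_2(g_2),\ f_1(g_1)+f_2(g_2).
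\]
The first entries of these lists are conjugate under $g_1$, the second entries are conjugate under $g_2$, and the third entries coincide on $W$. Thus $H_0$ and $H_1$ are almost conjugate.

Next we construct a principal $W$-bundle $\Sigma\to Y$ on which $G_0$ acts. Let $P,Q$ be the double covers of $Y$ with classes $\lambda,\mu$. By \eqref{sum}, the sum of the $\Z_2$-bundles $P,g_1^*P,Q,g_2^*Q$ is trivial. So there are functions
\[
\tau_y:P_y\times P_{g_1y}\times Q_y\times Q_{g_2y}\to\Z_2,
\]
depending continuously on $y\in Y$, whose value changes whenever exactly one argument is changed. Let
\[
\widehat\Sigma=\{(y,(p_g,q_g)_{g\in A}):p_g\in P_{gy},\ q_g\in Q_{gy}\}.
\]
This is a principal $R^2$-bundle over $Y$. The rule
\[
h\cdot(y,(p_g,q_g)_g)=(hy,(p_{gh},q_{gh})_g),\qquad h\in A,
\]
extends the action of $R^2$ to $R^2\rtimes A$. Define a locally constant map $t:\widehat\Sigma\to R$ by
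\[
t(g)=\tau_{gy}(p_g,p_{g_1g},q_g,q_{g_2g}).
\]
It is $A$-equivariant, and the action of $f\in R^2$ adds $\partial f$ to it. Therefore $\sum_gt(g)$ depends only on $y$, and it is constant because $Y$ is connected. Over a fixed point of $g_1$ we may choose $p_{g_1g}=p_g$ and $q_{g_1g}=q_g$ for all $g$. Then $t(g_1g)=t(g)$, so the constant is zero.

It follows that $t$ takes its values in the image of $\partial$. Hence $\Sigma=t^{-1}(0)$ is a principal $W$-bundle over $Y$. It is invariant under $G_0$, which acts on it generically freely. The coordinates $(p_1,q_1)$ identify $\Sigma/H_0$ with the principal $K_0$-bundle given by $(\lambda,\mu)$. Likewise, the coordinates $(p_{g_1},q_{g_2})$ identify $\Sigma/H_1$ with the one given by $(g_1^*\lambda,g_2^*\mu)$.

Now let $Z=(\Sigma\times F)/K_0$, with $G_0$ acting on the first factor. This action is generically free, because the actions of $G_0$ on $\Sigma$ and of $K_0$ on $F$ are. The groups $H_i$ act freely, since $W=H_i\oplus K_0$ acts freely on $\Sigma$. Finally,
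\[
Z/H_0=Y\times_{(\lambda,\mu)}F,\qquad Z/H_1=Y\times_{(g_1^*\lambda,g_2^*\mu)}F,
\]
and (ii) follows from \eqref{diff} and $\chi(Y)=-4$.
\end{proof}

\section{Isospectral families meeting all cobordism classes of one parity}

We now treat the classes $\delta_1,\dots,\delta_m$, and then put the pieces together.

Let $L=\mathrm{GL}_3(\Z_2)$. Let $S_0\subset L$ be the stabilizer of a nonzero vector, and let $S_1$ be its image under $\theta(s)=(s^t)^{-1}$, which is the stabilizer of a plane. Both groups have index $7$ and are isomorphic to the symmetric group on four letters. Let $\sigma_i:S_i\to\Z_2$ be the sign character, so that $\sigma_1\circ\theta=\sigma_0$. Every matrix is conjugate to its transpose, and every element of $S_0$ is conjugate to its inverse. Hence $\theta:S_0\to S_1$ preserves $L$-conjugacy classes.

The set $\Omega_i=L/\ker\sigma_i$ has $14$ elements and is a double cover of $L/S_i$. We let $z$ act on it as the deck transformation. Let $V\simeq\Z_2^2$ be the subgroup of $L$ that fixes a plane $\Pi\subset\Z_2^3$ pointwise. We let $V$ act on $S^2\times S^1$ by the two antipodal maps, so that the quotient is $B=\RP^2\times\RP^1$.

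\begin{lema}\label{fano}
Let $z$ act on a manifold $E$ by an involution, and let $Z=S^2\times S^1\times E$. Then $\langle z\rangle\times V$ acts freely on $\Omega_i\times Z$, for $i=0,1$. The quotient has class $[\RP^3[E,z]]$ if $i=0$, and bounds if $i=1$.
\end{lema}

\begin{proof}
The action is free because $V$ acts freely on $S^2\times S^1$ and $z$ acts freely on $\Omega_i$. The quotient has one piece for each $V$-orbit in $L/S_i$. Suppose that the orbit has stabilizer $V'$, acting on the fibres of $\Omega_i$ over it through $\psi:V'\to\Z_2$. Then the piece is $Z/\{z^{\psi(g)}g:g\in V'\}$.

If $V'=V$, this piece is $B\times_\psi E$, where we identify $\operatorname{Hom}(V,\Z_2)$ with $H^1(B)$. If $V'\ne V$, we extend $\psi$ to $V$. The piece is then an even-sheeted cover of $B\times_\psi E$, so it bounds. Thus only the fixed points of $V$ contribute.

The elements of $V$ are the maps $y\mapsto y+\varphi(y)w$, where $w\in\Pi$ and $\varphi$ is the linear form with kernel $\Pi$. The only invariant plane is $\Pi$. The sign character of its stabilizer is the sign of the permutation of the three nonzero vectors of $\Pi$, so it is trivial on $V$. For $i=1$ we get $[B\times E]=0$.

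The nonzero vectors fixed by $V$ are the three vectors $e\in\Pi$. The sign character of the stabilizer of $e$ is the sign of the permutation of the three planes through $e$. On $V$ it vanishes exactly when $w\in\{0,e\}$. So each nontrivial character of $V$ occurs once. For $i=0$ we get $\sum_{\psi\ne0}[B\times_\psi E]$, which equals $[\RP^3[E,z]]$ by Lemma \ref{three}(ii).
\end{proof}

\begin{teo}\label{main}
Let $N$ be a closed manifold of dimension $n\geq1$. There is a finite family of connected, mutually strongly isospectral closed Riemannian $n$-manifolds such that every closed $n$-manifold $N'$ with $\chi(N')\equiv\chi(N)\bmod2$ is cobordant to a member of the family.
\end{teo}

\begin{proof}
For $n\le3$ we have $\N_n^0=0$, and one manifold suffices. Let $n\ge4$. Only the parity of $\chi(N)$ matters, so we may assume that $N=S^n$ or $N=(\RP^2)^{n/2}$. In both cases $K\simeq\Z_2^4$ embeds in $D(N)$, and so acts generically freely on $N$. Let $E_j,z_j,\delta_j$ be as in Proposition \ref{span}.

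Put $G=G_0\times L^m$. For $\e=(\e_0,\dots,\e_m)\in\{0,1\}^{m+1}$ define the subgroup
\[
H_\e=\big\{\big(h\,z^{\sigma_{\e_1}(s_1)+\dots+\sigma_{\e_m}(s_m)},s_1,\dots,s_m\big):h\in H_{\e_0},\ s_j\in S_{\e_j}\big\}.
\]
We may apply a class-preserving bijection $H_0\to H_1$ to $h$, or apply $\theta$ to some $s_j$. Since $z$ is central and $\sigma_1\circ\theta=\sigma_0$, neither operation changes the $G$-conjugacy class of the element. Hence all the $H_\e$ are almost conjugate.

The coset space of $H_\e$ is
\begin{equation}\label{cosets}
G/H_\e=\big(G_0/H_{\e_0}\times\Omega_{\e_1}\times\dots\times\Omega_{\e_m}\big)/\Z_2^m,
\end{equation}
where the $j$-th generator of $\Z_2^m$ acts by $z$ on $G_0/H_{\e_0}$ and on $\Omega_{\e_j}$. Indeed, $G$ acts transitively on the right-hand side, and the base point has stabilizer $H_\e$. As a $G_0$-set, \eqref{cosets} consists of $7^m$ copies of $G_0/H_{\e_0}$. Let $L_j$ be the $j$-th factor of $L^m$. As a $(G_0\times L_j)$-set, \eqref{cosets} consists of $7^{m-1}$ copies of $(G_0/H_{\e_0}\times\Omega_{\e_j})/\Z_2$.

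If $U\subset G$ is a subgroup and $Z$ is a generically free $U$-manifold, then $G\times_UZ$ is a generically free $G$-manifold. Its quotient by $H_\e$ is $(G/H_\e\times Z)/U$, and $H_\e$ acts freely if and only if $U$ acts freely on $G/H_\e\times Z$. Let $X$ be the disjoint union of the manifolds $G\times_UZ$ for the following choices of $(U,Z)$.

\smallskip
(a) $U=K$ and $Z=N$. By Proposition \ref{torus}(i), $H_\e$ acts freely and the quotient consists of $7^m$ copies of $N$.

\smallskip
(b) $U=G_0$ and $Z=Z_0$, the manifold given by Proposition \ref{torus}(ii) for $F=E_0$. Again $H_\e$ acts freely, and the quotient consists of $7^m$ copies of $Z_0/H_{\e_0}$. Its class is $[Z_0/H_0]+\e_0\delta_0$.

\smallskip
(c) For $1\le j\le m$, $U=K\times V\subset G_0\times L_j$ and $Z=Z_j=S^2\times S^1\times E_j$. Here $V$ acts as before and $z$ acts on $E_j$ by $z_j$. A complement of $\langle z\rangle$ in $K$ acts on $S^2\times S^1$ through an isomorphism onto a complement of $V$ in $D(S^2\times S^1)\simeq\Z_2^5$. Thus $U$ embeds in $D(Z_j)$, and the action is generically free. By Proposition \ref{torus}(i), the $U$-set $(G_0/H_{\e_0}\times\Omega_{\e_j})/\Z_2$ is induced from the $(\langle z\rangle\times V)$-set $\Omega_{\e_j}$. Hence the quotient consists of $7^{m-1}$ copies of
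\[
(\Omega_{\e_j}\times Z_j)/(\langle z\rangle\times V).
\]
By Lemma \ref{fano}, $H_\e$ acts freely and the quotient has class $(1+\e_j)\delta_j$.

\smallskip
Therefore every $H_\e$ acts freely on $X$, and
\begin{equation}\label{class}
[X/H_\e]=[N]+[Z_0/H_0]+\e_0\delta_0+\sum_{j=1}^m(1+\e_j)\delta_j.
\end{equation}
The class $[Z_0/H_0]$ lies in $\N_n^0$, and the $\delta_j$ span $\N^0_n$. So the classes \eqref{class} exhaust the coset $[N]+\N_n^0$.

By Lemma \ref{connect} we may replace $X$ by a connected $G$-manifold $X'$ without changing these classes. Choose any $G$-invariant metric on $X'$. The manifolds $X'/H_\e$ are connected, and they are strongly isospectral by Sunada's theorem.
\end{proof}

\begin{coro}\label{iff}
For closed $n$-manifolds $N$ and $N'$, $n\geq 1$, the following are equivalent.

{\rm(i)} They are cobordant to connected, strongly isospectral manifolds.

{\rm(ii)} They are cobordant to manifolds that are isospectral on forms.

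{\rm(iii)} $\chi(N)\equiv\chi(N')\bmod 2$.
\end{coro}

\begin{proof}
Clearly (i) implies (ii). The multiplicity of the eigenvalue $0$ of $\Delta_f$ is the sum of the real Betti numbers. It has the same parity as $\chi$, and this parity is a cobordism invariant. So (ii) implies (iii). By Theorem \ref{main}, (iii) implies (i).
\end{proof}

\begin{coro}
If a linear combination of Stiefel--Whitney numbers agrees on all pairs of connected, strongly isospectral $n$-manifolds, then as a function on $\N_n$ it equals $0$ or $w_n$. Moreover, a connected $n$-manifold that bounds can be strongly isospectral to one that does not if and only if $n\ge4$.
\end{coro}

\begin{proof}
By Theorem \ref{main}, such a combination vanishes on $\N_n^0=\ker w_n$. The second assertion follows from Corollary \ref{iff}, since $\N_n^0\ne0$ exactly when $n\ge4$.
\end{proof}

\begin{rem}
(i) Let $d(n)$ be the number of partitions of $n$ with no part of the form $2^r-1$, so that $\dim\N_n=d(n)$. The largest family of pairwise noncobordant $n$-manifolds that are isospectral on forms has exactly $2^{d(n)-1}$ members if $n$ is even, and $2^{d(n)}$ if $n$ is odd. Requiring strong isospectrality does not lower these numbers.

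(ii) The fixed points of $G$ are essential. If $G$ acted freely on $X'$, the manifolds $X'/H_\e$ would cover $X'/G$ with the same number of sheets, and they would be cobordant by (C1).

(iii) The manifolds in Theorem \ref{main} are in general not orientable, and we have not determined which \emph{oriented} cobordism classes have strongly isospectral representatives. Example \ref{bolza}(ii) shows that orientable, strongly isospectral manifolds can have different Stiefel--Whitney numbers.
\end{rem}

\end{document}
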